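\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\PPAD}{\textup{\textsf{PPAD}}}
\newcommand{\NOR}{\textup{\textsf{NOR}}}
\newcommand{\NOT}{\textup{\textsf{NOT}}}
\newcommand{\PURIFY}{\textup{\textsf{PURIFY}}}
\newcommand{\PC}{\textup{\textsc{Pure-Circuit}}}

\title{A Short Proof of Constant Inapproximability\\ for Fisher Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deligkas, Fearnley, Hollender, and Melissourgos proved that finding an
$\eps$-approximate equilibrium of a Fisher market with separable
piecewise-linear concave (SPLC) utilities is \PPAD-complete for every constant
$\eps<1/11$, and they later raised the bound to $1/9$. We give a short proof for
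all $\eps<1/9$. The market has one buyer per good, all buyers have the same form,
and every budget is $4$, $7$, or $12$. Replacing one vertex of a gadget by a path
extends the result to every constant $\eps<1/3$. The same bound follows for
Arrow-Debreu exchange markets.
\end{abstract}

\section{Introduction}

In a Fisher market~\cite{BS05}, buyers with fixed budgets purchase divisible
goods. Prices and an allocation form a \emph{market equilibrium} if each buyer
receives a best bundle among those she can afford, and the demand for each good
matches its supply.

For linear utilities, an equilibrium can be found in polynomial
time~\cite{DPSV08}. For \emph{separable piecewise-linear concave} (SPLC)
utilities the problem is \PPAD-complete~\cite{CT09,VY11}. It is therefore natural
to ask for an \emph{$\eps$-approximate} equilibrium, in which bundles are still
optimal but each good may be oversold or undersold by an $\eps$ fraction.
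Deligkas, Fearnley, Hollender, and Melissourgos~\cite{Fisher} showed that this
too is \PPAD-complete, for every constant $\eps<1/11$. The same authors later
reached $\eps<1/9$~\cite{Bundles}.

\paragraph{Our contribution.}
We give a short proof of the following theorem, which contains the main theorem
of~\cite{Fisher}.

\begin{theorem}\label{thm:main}
For every constant $0\le\eps<1/9$, finding an $\eps$-approximate market
equilibrium of a Fisher market with SPLC utilities is \PPAD-complete.
\end{theorem}

The reduction in~\cite{Fisher} uses a reference good, auxiliary buyers, many
copies of the circuit, and pairs of tuned chains of \NOT{} gates. Its analysis
takes seventeen lemmas and a corollary. Our reduction has none of these
components, and its analysis is four short lemmas. We import only two results,
both also used in~\cite{Fisher}: the hardness of \PC{}~\cite{Pure}, and the
membership of the market problem in \PPAD{}~\cite{VY11}.

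A small change to one gadget gives three times the best previous bound that we
know of.

\begin{theorem}\label{thm:third}
Theorem~\ref{thm:main} holds for every constant $0\le\eps<1/3$.
\end{theorem}

\paragraph{Technical Overview.}
Our only building block is the \emph{inverter} buyer of~\cite{Fisher}, with her
interest in the reference good removed. She values a fixed quantity of each
input good very highly, and spends what is left on her output good. Three
choices make this block sufficient.

First, we read the two truth values from different quantities. A node is $0$ if
its good is \emph{cheap}, and it is $1$ if its inverter \emph{spends a lot} on
that good. We also simulate \NOR{} gates, for which one expensive input is
enough to drain the budget. We then never need to hold prices at a common high
level, which was the purpose of the reference good and the circuit copies.

Second, the buyers who use a good as an input want almost all of it. The
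inverter that outputs the good competes for the small remainder, so her spending
is amplified in the price. No auxiliary buyer is needed to absorb supply.

Third, the two outputs of a \PURIFY{} gate are inverters that want the same
quantity of the same good but have different budgets. If the poorer one can
afford this quantity, then the richer one has plenty of money left.

\paragraph{Arrow-Debreu exchange markets.}
The standard embedding of Fisher markets into exchange markets preserves $\eps$.
In Section~\ref{sec:exchange} we use it, as~\cite{Fisher} does, to transfer the
bound $1/3$.

\subsection{Related work}

Hardness for SPLC utilities and inverse-polynomial $\eps$ is due to Chen, Dai,
Du, and Teng~\cite{CDDT09} for exchange markets, and to Chen and
Teng~\cite{CT09} and Vazirani and Yannakakis~\cite{VY11} for Fisher markets.
Rubinstein~\cite{Rub18} proved hardness for exchange markets with a small
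unspecified constant.

The closest work is~\cite{Fisher}. Besides the inverter and the plan of reducing
from \PC, we take from it the argument that an inverter must buy some of her
output, and hence all of her inputs unless the output is cheap (Lemmas~4.3
and~4.6 there). We reprove this in Lemma~\ref{lem:spend}. The path in
Section~\ref{sec:third} is a relative of the \NOT{} chains of~\cite{Fisher}.
Realizing \PURIFY{} by two different thresholds on one input goes back
to~\cite{Pure}.

The bound $1/9$ in~\cite{Bundles} is a byproduct of a reduction for
approximately optimal bundles. Like ours, that reduction starts from circuits of
fan-out one and produces linear capped utilities. It also achieves equal
budgets. We address neither approximate bundles nor equal budgets, and we compare
with~\cite{Bundles} only at the level of results, not of individual gadgets.

\section{Preliminaries}

\subsection{Fisher Markets}

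\paragraph{Fisher markets.}
There is a finite set of divisible goods, with one unit of each, and a finite set
of buyers. Buyer $i$ has a budget $e_i>0$. Her utility for a bundle
$x_i=(x_{i,j})_j\ge0$ is $U_i(x_i)=\sum_j U_{i,j}(x_{i,j})$, where each $U_{i,j}$
is continuous, piecewise-linear, concave, and non-decreasing, with
$U_{i,j}(0)=0$.

\paragraph{Competitive equilibrium.}
Prices $p\ge0$ and bundles $x=(x_i)_i$ form an \emph{$\eps$-approximate market
equilibrium} if
\begin{enumerate}
\item each $x_i$ maximizes $U_i$ subject to $\sum_j p_jx_{i,j}\le e_i$, and
\item each good $j$ satisfies $1-\eps\le\sum_i x_{i,j}\le1+\eps$.
\end{enumerate}

\paragraph{Computational problem.}
The input is a market with explicitly given rational data that satisfies the
\emph{sufficient condition}: for each buyer $i$, some $U_{i,j}$ is strictly
increasing. The output is an $\eps$-approximate market equilibrium $(p,x)$.

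\begin{theorem}[\cite{VY11}]\label{thm:member}
Under the sufficient condition, a Fisher market with SPLC utilities has a
rational exact equilibrium, and the problem of finding one is in \PPAD.
\end{theorem}

An exact equilibrium is $\eps$-approximate for every $\eps\ge0$.\footnote{If the
definition of an exact equilibrium lets a good of price zero go partly unsold,
give the remainder to any buyer. Her bundle stays optimal.} So only hardness
needs a proof.

\subsection{The \PC{} Problem}

An instance consists of a set $V$ of nodes and a set of gates. Each gate involves
three distinct nodes, and each node is an output of exactly one gate. A solution
is an assignment $z\colon V\to\{0,1,\bot\}$ that satisfies every gate, as
follows. The values $0$ and $1$ are called \emph{pure}.
\begin{itemize}
\item A \NOR{} gate has inputs $u,v$ and output $w$. If $z_u=z_v=0$, then
$z_w=1$. If $z_u=1$ or $z_v=1$, then $z_w=0$.
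\item A \PURIFY{} gate has input $u$ and outputs $v,w$. If $z_u$ is pure, then
$z_v=z_w=z_u$. In all cases, at least one of $z_v,z_w$ is pure.
\end{itemize}

\begin{theorem}[\cite{Pure}]\label{thm:pure}
\PC{} with \NOR{} and \PURIFY{} gates is \PPAD-complete.
\end{theorem}

As is standard~\cite{Pure}, we may assume that \emph{each node is an input of at
most one gate}. If several gates read $u$, attach to $u$ a binary tree of
\PURIFY{} gates and let each of those gates read its own leaf. A pure value at
$u$ reaches every leaf, and an input equal to $\bot$ triggers no condition. Hence
every solution of the new instance restricts to a solution of the old one.

\section{Construction of the Market}\label{sec:construction}

\paragraph{The market of a graph.}
Take a directed graph without loops or parallel arcs, in which all in-degrees and
out-degrees are at most two. If $u\to v$ is an arc, we call $u$ an \emph{input}
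of $v$. Fix $t\in[1/2,1)$, and give each vertex $v$ a budget $e_v\in(0,E]$. The
\emph{cap} of a vertex $u$ is $t_u=t/2$ if $u$ has out-degree two, and $t_u=t$
otherwise.

For each vertex $v$, the market has a good $v$ and a buyer $v$. This buyer has
budget $e_v$ and utility
\[
U_v(x_v)=x_{v,v}+12E\sum_{u\to v}\min\{x_{v,u},\,t_u\}.
\]
These utilities are SPLC. The sufficient condition holds because $U_v$ is
strictly increasing in $x_{v,v}$.

\paragraph{The graph of a circuit.}
Given a \PC{} instance, take the vertex set $V$ together with one new vertex $m$
for each \PURIFY{} gate. Set $t=8/9$ and $E=12$, and use the following arcs and
budgets.
\begin{center}
\begin{tabular}{lll}
\toprule
Gate & Arcs & Budgets\\
\midrule
\NOR{}: inputs $u,v$, output $w$ & $u\to w,\ \ v\to w$ & $e_w=4$\\
\PURIFY{}: input $u$, outputs $v,w$ & $u\to m,\ \ m\to v,\ \ m\to w$
 & $e_m=12,\ \ e_v=4,\ \ e_w=7$\\
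\bottomrule
\end{tabular}
\end{center}
Each vertex receives exactly one budget and has in-degree at most two. The nodes
of $V$ have out-degree at most one, so their cap is $8/9$. The new vertices have
cap $4/9$.

\paragraph{Variable encodings.}
Given an $\eps$-approximate equilibrium $(p,x)$, let $y_v=p_vx_{v,v}$ be the money
that buyer $v$ spends on her own good. Call a vertex $v$ \emph{cheap} if
$p_v\le1/2$. For $v\in V$, set
\[
z_v=\begin{cases}
0&\text{if $v$ is cheap,}\\
1&\text{if $y_v\ge3$,}\\
\bot&\text{otherwise.}
\end{cases}
\]
The first two cases are disjoint, since a cheap vertex has
$y_v\le(1+\eps)/2<1$.

\section{Analysis}\label{sec:analysis}

\subsection{General properties of the construction}

In this subsection, $(p,x)$ is an $\eps$-approximate equilibrium of the market of
any graph as above, and we assume only that $\eps<1-t$.

\begin{lemma}\label{lem:spend}
The following hold for every vertex $v$.
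\begin{enumerate}
\item[(a)] Buyer $v$ spends her whole budget, and buys nothing but good $v$ and
at most $t_u$ units of each input $u$. In particular,
$y_v\ge e_v-\sum_{u\to v}t_up_u$.
\item[(b)] If $v$ is not cheap and $u\to v$, then $x_{v,u}=t_u$ and $t_up_u<e_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every price is positive, since a buyer whose own good is free has no optimal
bundle. Money that is unspent, or spent in any way other than those listed, earns
no utility. Moving it to good $v$ would be a strict improvement.

(b) By (a), the other buyers hold at most $t<1-\eps$ units of good $v$ in total,
so $x_{v,v}>0$. Also by (a), at most three buyers pay for good $u$. They pay at
most $3E$ for at least $1-\eps>1/2$ units, so $p_u<6E$. Thus, below the cap, good
$u$ gives buyer $v$ utility $12E/p_u>2$ per unit of money, while good $v$ gives
her $1/p_v<2$. If $x_{v,u}<t_u$, she would gain by moving some money from good $v$
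to good $u$. Hence $x_{v,u}=t_u$. She also spends a positive amount on good $v$,
so $t_up_u<e_v$.
\end{proof}

Define the \emph{gain} of a vertex $u$ to be
\[
\gamma_u=\frac{t_u}{1+\eps-t_u}.
\]

\begin{lemma}\label{lem:invert}
The following hold for every vertex $v$.
\begin{enumerate}
\item[(a)] If all inputs of $v$ are cheap, then $y_v\ge e_v-1$.
\item[(b)] If some input $u$ of $v$ has $\gamma_uy_u\ge e_v$, then $v$ is cheap.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) There are at most two inputs, and each has $t_up_u\le1/2$. Apply
Lemma~\ref{lem:spend}(a).

(b) Suppose that $v$ is not cheap. By Lemma~\ref{lem:spend}(b), buyer $v$ holds
$t_u$ units of good $u$, so $x_{u,u}\le1+\eps-t_u$. By the same lemma,
$\gamma_uy_u=\gamma_up_ux_{u,u}\le t_up_u<e_v$, a contradiction.
\end{proof}

\subsection{Correctness of the gates}

Now consider the graph of a circuit, and let $\eps<1/9=1-t$. For a node $u\in V$
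and a new vertex $m$ we have
\[
\gamma_u\ge\frac{8/9}{2/9}=4,\qquad \gamma_m\ge\frac{4/9}{6/9}=\frac23 .
\]
In particular, $z_u=1$ implies $\gamma_uy_u\ge12$.

\begin{lemma}\label{lem:nor}
The assignment $z$ satisfies every \NOR{} gate.
\end{lemma}

\begin{proof}
Let $w$ be the output. If both inputs are $0$, then $y_w\ge4-1=3$ by
Lemma~\ref{lem:invert}(a), so $z_w=1$. If an input $u$ is $1$, then
$\gamma_uy_u\ge12>e_w$, so $z_w=0$ by Lemma~\ref{lem:invert}(b).
\end{proof}

\begin{lemma}\label{lem:purify}
The assignment $z$ satisfies every \PURIFY{} gate.
\end{lemma}

\begin{proof}
Let $u,m,v,w$ be as in the table.

If $z_u=1$, then $\gamma_uy_u\ge12=e_m$, so $m$ is cheap by
Lemma~\ref{lem:invert}(b). Lemma~\ref{lem:invert}(a) then gives $y_v\ge3$ and
$y_w\ge6$, so $z_v=z_w=1$.

If $z_u=0$, then $y_m\ge11$ by Lemma~\ref{lem:invert}(a). So
$\gamma_my_m\ge22/3$, which exceeds both $e_v=4$ and $e_w=7$.
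Lemma~\ref{lem:invert}(b) gives $z_v=z_w=0$.

It remains to show that some output is always pure. If $z_v\ne0$, then
$t_mp_m<4$ by Lemma~\ref{lem:spend}(b). Lemma~\ref{lem:spend}(a) then gives
$y_w\ge7-t_mp_m>3$, so $z_w=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The market is computable from the circuit in polynomial time, and so is $z$ from
$(p,x)$. By Lemmas~\ref{lem:nor} and~\ref{lem:purify}, $z$ solves the circuit.
Hardness follows from Theorem~\ref{thm:pure}, and membership from
Theorem~\ref{thm:member}.
\end{proof}

\section{Inapproximability up to One Third}\label{sec:third}

For larger $\eps$ the gains are smaller, and one vertex $m$ no longer amplifies
enough. As long as an inverter has gain above $1$, a path of inverters can do the
job instead.

\begin{proof}[Proof of Theorem~\ref{thm:third}]
Fix $\eps<1/3$, and set
\[
t=\frac23,\qquad h=\left\lceil\frac{4}{1-3\eps}\right\rceil,\qquad
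k=6h+1,\qquad E=7h+2 .
\]
In each \PURIFY{} gadget, replace $m$ by a path $m_1\to\dots\to m_k$, with arcs
$u\to m_1$, $m_k\to v$, and $m_k\to w$. Give $m_i$ the budget $h+i+1$. On $V$,
replace the budgets $4$ and $7$ by $h+1$ and $2h+1$. Decode as before, except
that $z_v=1$ now means $y_v\ge h$. The market has $O(h|V|)$ buyers.

Since $\eps<1-t$, Lemmas~\ref{lem:spend} and~\ref{lem:invert} apply. The last
vertex of a path has gain $1/(2+3\eps)>1/3$. Every other vertex has gain
\[
\gamma=\frac{2}{1+3\eps}\ge1+\frac{1-3\eps}{2}\ge1+\frac2h ,
\]
and therefore
\begin{equation}\label{eq:gain}
\gamma y\ge y+2\qquad\text{whenever } y\ge h .
\end{equation}

Consider a \NOR{} gate with output $w$. If both inputs are $0$, then
$y_w\ge e_w-1=h$. If an input $u$ is $1$, then $\gamma y_u\ge h+2>e_w$, so $w$ is
cheap. Both steps use Lemma~\ref{lem:invert}.

Consider a \PURIFY{} gate. Write $m_0=u$, and call $m_i$ \emph{high} if
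$y_{m_i}\ge h+i$. Thus $m_0$ is high exactly when $z_u=1$. Let $1\le i\le k$. If
$m_{i-1}$ is cheap, then $m_i$ is high by Lemma~\ref{lem:invert}(a). If $m_{i-1}$
is high, then \eqref{eq:gain} gives $\gamma y_{m_{i-1}}\ge h+i+1=e_{m_i}$, so
$m_i$ is cheap by Lemma~\ref{lem:invert}(b). As $k$ is odd, the three conditions
of the gate follow as before.
\begin{itemize}
\item If $z_u=1$, then $m_k$ is cheap. So $y_v\ge h$ and $y_w\ge2h$, and
$z_v=z_w=1$.
\item If $z_u=0$, then $m_k$ is high. Since $h\ge2$, we get
$\gamma_{m_k}y_{m_k}>(7h+1)/3\ge2h+1$. This exceeds both $e_v$ and $e_w$, so
$z_v=z_w=0$.
\item If $z_v\ne0$, then $t_{m_k}p_{m_k}<h+1$. So $y_w>(2h+1)-(h+1)=h$, and
$z_w=1$.
\end{itemize}
Hence $z$ solves the circuit, and Theorems~\ref{thm:pure} and~\ref{thm:member}
complete the proof.
\end{proof}

The method stops at $1/3$. It needs $t<1-\eps$, and it needs
$t/(1+\eps-t)>1$. Such a $t$ exists only if $\eps<1/3$. We make no claim about
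larger $\eps$.

\section{Inapproximability for Arrow-Debreu Exchange Markets}\label{sec:exchange}

\paragraph{Exchange markets.}
In an exchange market, buyer $i$ owns $\omega_{i,j}\ge0$ units of good $j$, where
$\sum_i\omega_{i,j}=1$. Her budget at prices $p$ is $\sum_jp_j\omega_{i,j}$, and
approximate equilibria are otherwise defined as before. The \emph{economy graph}
has an arc from $i$ to $i'$ if $i$ owns part of a good in which the utility of
$i'$ is strictly increasing. Inputs are required to have a strongly connected
economy graph. For such markets with SPLC utilities, finding an exact equilibrium
is in \PPAD{}~\cite{VY11}.

\begin{corollary}
For every constant $0\le\eps<1/3$, finding an $\eps$-approximate market
equilibrium of an exchange market with SPLC utilities is \PPAD-complete.
\end{corollary}

\begin{proof}
We use the folklore reduction that also appears in~\cite{Fisher}. Take a Fisher
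market that satisfies the sufficient condition, and let $S=\sum_ie_i$. Keep the
utilities, and set $\omega_{i,j}=e_i/S$ for all $i$ and $j$. Every buyer owns part
of every good, so the economy graph is complete.

In an $\eps$-approximate equilibrium of this exchange market, some price is
positive, since otherwise no buyer has an optimal bundle. Scaling all prices by a
positive factor preserves the equilibrium, so we may assume $\sum_jp_j=S$. Buyer
$i$ then has budget exactly $e_i$, and we have an $\eps$-approximate equilibrium
of the Fisher market. Hardness follows from Theorem~\ref{thm:third}.
\end{proof}

\end{document}
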